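# Kronheimer and Mrowka's instanton cube complex is a functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Kronheimer and Mrowka's cobordism maps on the bifiltered instanton cube complex are isotopy invariants up to sign and filtered chain homotopy, and that their leading terms are Khovanov's maps. This holds over ℤ, for non-orientable surfaces as well, and in both the unreduced and the reduced theory.

## 1. Introduction

Kronheimer and Mrowka [KM1] associate to a diagram D of a link L a complex C(D) with homology I^♯(L). Its underlying group is the Khovanov complex K(D) of the mirror of D. In [KM2] they filter C(D) by the homological and quantum gradings (h,q). To a movie M of a cobordism S they assign a chain map φ^KM(M) that induces ±I^♯(S) and has order at least

$$(a,b)=\big(\tfrac12 S\cdot S,\ \chi(S)+\tfrac32 S\cdot S\big).$$

They leave open whether the filtered complex is functorial, even for isotopies of links.

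### Previous results

* Baldwin, Hedden and Lobb [BHL] made the pages of the spectral sequence functorial over 𝔽₂, using algebraically defined maps. Saltz [Sa] gave an axiomatic chain-level version for the homological filtration. To our knowledge, neither family of maps has been identified with φ^KM.
* Imori, Sano, Sato and Taniguchi [ISST1, Theorem 1.1] constructed a different map φ^♯, which induces both I^♯(S) and Khovanov's map. They ask whether φ^♯ is filtered homotopic to φ^KM, and whether it is isotopy invariant up to filtered homotopy [ISST1, Questions 1.3 and 1.4].
* The sequel [ISST2] extends φ^♯ to immersed surfaces. A reduced version was withdrawn from that paper because of a gap. Lobb [Lo] records that, in the reduced theory, agreement with Khovanov's map is known only for movies without Reidemeister moves.

### New results

We treat both theories together. Thus I denotes I^♯ or I^♮, and K(D) is the unreduced or reduced Khovanov complex of the mirror. We write K(M) for Khovanov's chain map of the mirrored movie. Cobordisms are embedded and need not be orientable. In the reduced theory, cobordisms and their isotopies are constant near the base point.

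Let R = ℤ[x,y], with deg x = (−2,−2) and deg y = (0,−4). Write f ≐ g if f is homotopic to ±g by a homogeneous R-linear homotopy.

**Theorem A.** In either theory, C(D) and φ^KM(M) are the specializations at x = y = 1 of a bigraded free R-complex 𝒞(D) and of an R-linear chain map φ(M) of bidegree (a,b). These have the following properties.

1. If M and M′ present cobordisms that are isotopic rel boundary, then φ(M) ≐ φ(M′).
2. Modulo x, we have 𝒞(D) = K(D)[y] and φ(M) ≐ K(M).

So 𝒞 is a functor, up to sign, from link cobordisms to the homotopy category of bigraded R-complexes. It specializes to both the Khovanov functor and the instanton functor.

**Corollary B.**

1. In either theory, φ^KM(M) is an isotopy invariant of S, up to sign and chain homotopy of order at least (a−1,b).
2. In either theory, φ^KM(M) induces Khovanov's map, up to sign, on E₂ of the h-filtration and on E₁ of the q-filtration.
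3. The maps φ^♯ and ±φ^KM are chain homotopic, by a homotopy of order at least (a−1,b).

This gives the functoriality expected in [KM2] and answers both questions of [ISST1]. It also establishes the main theorem of [ISST1] for the original maps and for the reduced theory.

**Corollary C.**

1. Let L be a knot whose Khovanov and instanton homologies have equal dimension over a field. For every self-concordance of L, the instanton map and the Khovanov map of the mirror have the same characteristic polynomial, for suitable choices of overall sign.
2. Every concordance from a torus knot T induces a map of rank at least ‖Δ_T‖ on reduced rational Khovanov homology. Here ‖Δ_T‖ is the sum of the absolute values of the Alexander coefficients. For T = T(3,n), the map is injective.

Injectivity was previously proved for T(2,n) in [ISST2] and for T(4,5) in [Lo]. We do not treat immersed surfaces or local coefficients.

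### Method

Using saddles, we cut a local movie off into a split diagram of an unlink. This device comes from [BHL] and [ISST1], where it is used to *define* new Reidemeister maps. We show that the original maps factor in this way up to filtered homotopy. We also upgrade the excision map of [ISST1] to a natural isomorphism of complexes over R. The movie moves then reduce to statements about unlinks, by Bar-Natan's method of untwisting tangles [BN, §8].

## 2. Background

### Diagrams and maps

A diagram is either *closed* (unreduced theory) or *long*, meaning equal to a straight line outside a compact set (reduced theory). Near ∞ ∈ S³ one adds, respectively, a Hopf link or a meridian of the long strand, together with the usual arc representing w₂. Euler characteristics are computed after closing up at ∞.

A *partial diagram* is a diagram in which at most two crossings are declared inactive. If there are two, they must be joined by an edge that passes over at both or under at both. Resolving all active crossings always gives an unlink, because the result has at most two crossings and does not contain the Hopf diagram. Thus partial diagrams are pseudo-diagrams in the sense of [KM2]. In an ordinary diagram, every crossing is active.

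In the ball around a crossing there are tangles L_n, indexed by n mod 3, and standard bands L_n → L_{n−1}. The tangle L₂ is the crossing, and L₁ and L₀ are its smoothings. We have C(D) = ⊕C_v, summed over the {0,1}-resolutions v of the active crossings.

Suppose the resolution v has r components, not counting the long one. Then the Floer complex C_v is generated by the critical points of the standard perfect Morse function on (S²)^r. Put Q = (Morse index) − r.

The following maps are used in [KM2]; see also [ISST1, §3].

* **Drops and adds.** Let one crossing range over {1,0,−1}. The components from {1,0} to −1 form the *drop map*, which makes that crossing inactive. The components from 2 to {1,0} form the *add map*.
* **Blocks.** A cobordism P that is a product near the active crossing balls gives a *block map* f_P. It counts instantons as the time positions of P and of the bands vary. For us P is either the trace of an isotopy or *planar*, meaning made of Morse moves and planar isotopies away from all crossings. Product blocks give the continuation maps between different auxiliary data.
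* **Transport.** An ambient isotopy carries all data along and gives an isomorphism of complexes. This accounts for planar isotopies that move crossings, and for the contractible choice of heights and crossing balls.

For a Morse move, φ^KM is the block map. For a saddle, this is a component of the differential of a diagram with one extra crossing.

For a Reidemeister move, one drops the crossings that disappear, applies an isotopy block, and adds the new crossings. In the third move, these are the two crossings on the top or bottom strand. Our proof allows any composite of drops, adds and isotopies, through partial diagrams, that realizes the move over its disc.

### The excision cobordism

Let E be a closed diagram in a disc Δ disjoint from D. Put X₂ = Δ×[−1,1]. Let X₁ be the product of [−1,1] with a large disc minus a neighbourhood of Δ.

Place D and E in separate 3-spheres. Cut each along the torus around one of the components added near ∞, and reglue crosswise. This gives one sphere containing D ⊔ E and another containing only a Hopf link. The Floer complex of the latter is ℤ, and we suppress it.

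The resulting excision cobordism W [KM1, §5; ISST1, §4] is a product away from the tori. It therefore contains tubes ℝ×X₁ and ℝ×X₂. Moving the ball X₂ by an isotopy, we may assume that both tubes end in standard position.

### Quoted results

**(K1)** [KM1, §8] For crossingless diagrams there are isomorphisms C(D) ≅ K(D) under which planar cobordisms induce Khovanov's maps, up to sign. For any diagram, these identify the edge part of the differential with Khovanov's differential, for some sign assignment.

**(K2)** [KM1, Theorem 6.8; KM2, Proposition 1.5 and the following remark] Dropping all crossings identifies H(C(D)) with I(L). Under this identification φ^KM(M) induces ±I(S), which depends only on the isotopy class of S.

**(K3)** [KM1, §5] For crossingless D and E, the cobordism W induces an isomorphism C(D)⊗C(E) → C(D ⊔ E). It is natural, up to sign, for cobordisms in the tubes.

**(K4)** [KM2, proof of Lemma 2.1] Let S be a cobordism between unlinks, and put σ = S·S. An instanton from α to β with action κ satisfies

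$$\operatorname{ind}=8\kappa+\chi(S)+\tfrac12\sigma+Q(\alpha)-Q(\beta),\qquad 8\kappa\equiv\tfrac12\sigma\pmod 4. \tag{1}$$

For small perturbations, κ ≥ 0.

As in [KM2], perturbations are always taken this small. Each argument below involves only finitely many families of cobordisms.

Formula (1) also holds in the reduced theory, and for surfaces in the tubes of W. Its proof passes to extremal critical points, caps the unlink components other than the long one with discs, and applies the index and action formulas for closed surfaces. By excision of the index, it therefore suffices to find a flat connection of index zero when every end is just a Hopf link.

On the cylinder, take the product connection. The cobordism W is glued from thickened tori and orbifold solid tori, and the flat connections with Klein four-group holonomy on these pieces fit together. On each piece and each intersection, the adjoint bundle is a sum of three nontrivial real line bundles, so its cohomology vanishes. By Mayer–Vietoris it vanishes on W and on the ends. Hence the index is zero.

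## 3. Chain-level relations

### Products of local families

A *box* is a finite collection of disjoint regions in S³, away from ∞. Each region is either a crossing ball with two or three consecutive states, or the support of a block with two states (before and after).

A vertex v of the box chooses a state in each region. For v ≥ u we have a cobordism S_{vu} and a family of metrics G_{vu}. The family is the product of the following local families:

* a point, if the state is unchanged;
* ℝ, recording the time position, if the state changes by one step;
* the family ℝ² of [KM1, §7], if a crossing changes by two steps.

In the last case, one coordinate is translation. The other runs from infinite separation of the two bands to an infinitely long neck around an (S⁴,ℝP²) summand.

Perturbations are chosen inductively over the faces, extending any choices already made on sub-boxes.

**Lemma 1.**

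(a) For a box, counting instantons over the families G_{vu}, modulo translation, defines a differential on B = ⊕C_v over ℤ.

(b) Take boxes in X₁ and X₂, with complexes B₁ and B₂, and let B₁₂ be the complex of their union. Counting instantons on W over the product families defines a chain map Ψ: B₁⊗B₂ → B₁₂, where the source has the Koszul differential.

Both constructions restrict to the same constructions on sub-boxes, up to an overall sign and a parity shift.

*Proof.* We use compactness and gluing for families of broken metrics [KM1, §3.9]. Consider the one-dimensional moduli spaces, after dividing by translation in case (a). Bubbling has codimension at least four and does not occur.

A face with an infinite ℝP² neck contributes nothing, by the argument of [KM1, §7]. The solutions on the summand are irreducible, while the flat connection on the neck has stabilizer S¹. The resulting gluing parameter forces the total moduli space to have dimension at least two. This argument does not depend on the rest of the cobordism or on the other parameters.

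At every other end, exactly one cylindrical piece breaks off, carrying a possibly empty subset of the steps. In case (a), these ends are the terms of d². In case (b), the piece leaves through one of the two incoming spheres or through the outgoing sphere. These ends are the terms of Ψ(d⊗1), Ψ(1⊗d) and dΨ. Simultaneous breaking at two ends has codimension two.

It remains to check signs. For connections α at v and β at u, let o(α,β) be the ℤ/2-graded orientation line of

$$\det(\text{ASD operator})\otimes\det TG_{vu}.$$

It is independent of the homotopy class of the connection [KM1, §3]. Gluing gives isomorphisms o(β,γ)⊗o(α,β) ≅ o(α,γ). They are associative, because determinant gluing and products of parameter spaces are associative.

Fix a reference connection θ at the top vertex, and put o(α) = o(θ,α). Then

$$o(\alpha,\beta)\otimes o(\alpha)\cong o(\beta),$$

compatibly with all gluings. On W, orient the single line belonging to the three reference connections. This gives

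$$o(\alpha_1,\alpha_2;\beta)\otimes o(\alpha_1)\otimes o(\alpha_2)\cong o(\beta),$$

compatibly with gluing at each end.

Take the lines o(α) as the generators of B, and orient translation orbits by translation. The two displayed isomorphisms are then coherent orientations in the usual sense of Floer theory. The sign of an end depends only on whether the broken piece is incoming or outgoing, together with the Koszul sign for moving its translation line past o(α₁). Thus d² = 0 and Ψ is a chain map.

Passing to a sub-box tensors all the lines o(α) with one fixed line. This proves the last assertion. ∎

These orientations are the scheme of [KM1, §6] in invariant form: the compatible orientations chosen there are trivializations of our lines. A map of odd parity anticommutes with d, and we multiply it by the parity operator to make it commute. This changes composites only by overall signs. Tensor products of maps carry the corresponding Koszul signs.

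We obtain four kinds of homotopy, each up to sign.

**(H1)** A block map commutes with a drop, add or block map of disjoint support. Indeed, the box containing both operations is a square of complexes, and d² = 0 says that its diagonal component is the required homotopy.

**(H2)** The map Ψ commutes with a drop, add or block map in either tube. Apply Lemma 1(b) to the box that is the mapping cone of that map. The off-diagonal component of Ψ is the homotopy.

**(H3)** The map f_P is unchanged by a change of metric on P, or by an isotopy of P away from the active crossing balls. Replace the local family ℝ by ℝ×[0,1]. The two new boundary faces give the two maps.

**(H4)** The maps f_{P′}f_P and f_{P′P} are homotopic. Use the half-plane of positions in which P′ follows P. Its boundary gives f_{P′P}, and infinite separation gives f_{P′}f_P.

In (H3) and (H4), all other ends and the orientations are as in Lemma 1.

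### Gradings

For a resolution v of a partial diagram, let w_v be the writhe of the remaining inactive crossings. It is independent of orientation, since the resolution is an unlink, and |w_v| ≤ 2. On C_v define

$$h=\sum_{c\text{ active}}\big(\tfrac12-v(c)\big)+\tfrac12w_v,\qquad q=h+Q+w_v. \tag{2}$$

For an ordinary oriented diagram of writhe w, the gradings of [KM2] are (h − w/2, q − 3w/2). We use (2) in the proofs.

Assign the *type* t = −1 to differentials, t = 0 to drops, adds, block maps and Ψ, and t = 1 to the homotopies (H1)–(H4). For any of these operations, let χ₀ be the Euler characteristic of its blocks, and let ε be the change of writhe in its isotopy blocks.

When inactive crossings are present, we only use operations whose blocks contain at most one saddle in total. For Ψ, only one of the two diagrams will have inactive crossings.

**Lemma 2.** Every nonzero matrix entry of such an operation changes (h,q) by

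$$\big(\tfrac12\varepsilon-t,\ \tfrac32\varepsilon+\chi_0\big)+i\,(2,2)+l\,(0,4)$$

for some integers i, l ≥ 0.

*Proof.* The entry counts instantons on a cobordism S between unlinks, over a family of dimension g. Let k be the number of bands at crossings. Put j = 1 if the operation involves a drop or add, and j = 0 otherwise. In every case,

$$g=k-j+t,\qquad \chi(S)=\chi_0-k. \tag{3}$$

Write δ for the change of a quantity from source to target. We claim that

$$\sigma=-\delta w+j+\varepsilon. \tag{4}$$

The blackboard framing extends over planar blocks and over the bands L₁ → L₀. An isotopy block contributes ε. Each of the bands L₂ → L₁ and L₀ → L₋₁ contributes a local constant, which we compute on the one-crossing unknots.

Three consecutive bands have total self-intersection 2 [KM2, Lemma 4.2]. Exactly one of them is non-orientable: the first for a positive crossing, and the last for a negative crossing. So both constants equal 1, which proves (4).

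Isotopy traces have σ = 0. Applying (4) to the rest of S gives σ ≤ 5. Since κ ≥ 0, the congruence in (1) now gives

$$8\kappa-\tfrac12\sigma=4l,\qquad l\ge0.$$

The index is −g, so

$$\delta Q=\chi(S)+\sigma+g+4l. \tag{5}$$

A band between unlinks has σ = 0 if it changes the number of components. Otherwise it caps off to a projective plane together with spheres, and σ = ±2 [Ma]. Hence δQ ≡ χ(S) + σ/2 mod 2. Comparing with (5) shows that

$$g-\tfrac12\sigma=2i$$

for an integer i.

We check that i ≥ 0. If there are no inactive crossings, then σ = 0 and 2i = g ≥ −1. Otherwise, let n be the total number of saddles in S, so that σ ≤ 2n. If n = k, then t − j ≥ −1. If n = k+1, a block is involved and t − j ≥ 0. In both cases (3) gives g ≥ n−1, so again 2i ≥ −1. Thus i ≥ 0.

Finally, the sum in (2) changes by k − 3j/2. Equations (3)–(5) give

$$\delta h=k-j-\tfrac12\sigma+\tfrac12\varepsilon=\tfrac12\varepsilon-t+2i,$$

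$$\delta(q-h)=\delta Q+\delta w=\chi_0+\varepsilon+t+4l.$$

Adding these equations finishes the proof. ∎

Multiply each matrix entry by xⁱyˡ. This defines 𝒞(D) = C(D)⊗R, with a differential of bidegree (1,0), and homogeneous lifts of all the maps and homotopies. In particular it defines φ(M).

The degrees of x and y are linearly independent, so each entry of a homogeneous map is an integer times a prescribed monomial. Therefore:

> (∗) A homogeneous map of given bidegree between free bigraded R-modules is determined by its value at x = y = 1.

Consequently all the identities above hold over R.

For a movie from D to D′, the blackboard framing gives S·S = w(D) − w(D′) + Σε. So φ(M) has bidegree (a,b) in the gradings of [KM2]. In particular, isotopic movies give maps of the same bidegree.

We also need the following algebraic fact. A bar denotes reduction modulo x.

> (∗∗) If f is a homogeneous chain map and f̄ is an isomorphism, or a homotopy equivalence, then so is f.

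Indeed, a degree-zero endomorphism N with N̄ = 0 is nilpotent, because the generators have bounded degrees. This proves the first case. In the second, lift a contraction of the cone of f̄ to a homogeneous map H. Then dH + Hd = 1 + N, and H(1+N)⁻¹ contracts the cone of f.

**Proposition 3.** The following hold up to ≐.

(a) The map φ(M) is independent of metrics and perturbations. For a planar cobordism it depends only on the isotopy class rel crossings, and a product gives the identity.

(b) Morse moves commute with all elementary moves of disjoint support.

(c) The map Ψ: 𝒞(D)⊗_R 𝒞(E) → 𝒞(D ⊔ E) is natural for movies of D outside Δ and for movies of E inside Δ.

*Proof.* Modulo x, a continuation map is the sum of the continuation maps at the vertices. Each has a determinant that is homogeneous of degree zero, hence constant, and that equals ±1 at y = 1. By (∗∗), continuation maps are isomorphisms.

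By (H3) and (H4) they compose transitively. The continuation from a set of data to itself is thus an invertible idempotent up to ≐, so it is ≐ 1. By (H1), (H3) and (H4), continuations commute with drops, adds and blocks. Together with (H3) and (H4), this proves (a).

For (b) and (c), apply (H1) and (H2) to each factor in the definition of φ. All the constructions commute with transport. ∎

## 4. Leading terms and split unions

The Khovanov basis in (K1) is a homogeneous basis of 𝒞(D). To see this, take a basis vector e of degree n at a crossingless resolution. There is a planar cobordism P with χ(P) = n, starting from the empty diagram or the straight line, such that

$$K(P)(1)=2^m e. \tag{6}$$

It consists of births, followed by a handle on each of the m circles labelled v₋. By (5), e involves only critical points with Q ∈ n + 4ℕ. The change of basis is therefore homogeneous over ℤ[y]. Its determinant has degree zero, so it equals ±1.

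For ordinary diagrams, the exponent of x is g/2. Reduction modulo x therefore keeps exactly the edge terms of d, and exactly the vertex-preserving terms of planar block maps and of Ψ. By (K1),

$$\mathcal C(D)/x=K(D)[y].$$

**Lemma 4.** If m is a Morse move or a planar isotopy, then φ̄(m) = ±K(m).

*Proof.* By (K1), the two maps agree up to a sign at each vertex.

For a birth, a death or an isotopy, the composite of K(m) with each edge map is nonzero. The chain map equation forces the signs at adjacent vertices to agree, so all the signs agree.

For a saddle, apply (K1) to the diagram with one extra crossing. Both maps are the component of its differential in the new direction. The identification of each of the two faces with its Khovanov complex is unique up to one overall sign, again because edge maps are nonzero. ∎

**Proposition 5.** There are isomorphisms of bigraded R-complexes

$$\mu:\mathcal C(D)\otimes_R\mathcal C(E)\longrightarrow\mathcal C(D\sqcup E),$$

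natural in the sense of Proposition 3(c) and equal to the identity for E = ∅. Moreover μ̄ = 1⊗η, where η is a chain automorphism of K(E) that multiplies basis vectors by signs.

*Proof.* Let Θ be the map Ψ for E = ∅. Its determinant is homogeneous of degree zero. By (K3), it equals ±1 at x = 0, y = 1. So Θ is a natural isomorphism. Put μ = Ψ∘(Θ⁻¹⊗1).

Fix a vertex v of D and a Khovanov basis vector e at a vertex of E. Apply naturality in (K3) to the cobordism (6), and use (K1). After dividing by 2^m, we obtain

$$\bar\mu(c\otimes e)=\pm\,c\otimes e\qquad\text{for all }c\in C_v,$$

with a sign depending only on v and e.

The chain map equation along the edges of D shows that this sign is independent of v. So μ̄ = 1⊗η. The equation along the edges of E shows that η is a chain map. By (∗∗), μ is an isomorphism. ∎

**Lemma 6.** If E is a closed diagram of an unlink, then 𝒞(E) is homotopy equivalent to H(K(E))⊗R with zero differential. If N and N′ are isotopic movies between two such diagrams, then φ(N) ≐ φ(N′).

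*Proof.* The homology of K(E) is free and lies in one homological degree. So K(E) is the graded direct sum of its homology and of complexes ℤ → ℤ with identity differential.

Cancel the corresponding unit entries in 𝒞(E) by Gaussian elimination. The remaining generators lie in one h-degree. Since x and y have even h-degree, the remaining differential is zero.

In these models, φ(N) and φ(N′) are homogeneous matrices of the same bidegree. By (K2), they agree up to sign at x = y = 1. Now apply (∗). ∎

## 5. Local movies

Fix a diagram outside a disc whose boundary it meets in 2n points. Write D[T] for the result of filling the disc with a tangle T. Let A be a crossingless matching, with no closed components, and let A† be its reflection.

Draw the 2n strands parallel in a thin collar of the disc, and replace them there by AA†. This changes D[T] into a split union D₀ ⊔ A†T. Here A†T is a closed diagram, and we identify D₀ with D[A] by a planar isotopy. The replacement is achieved by n saddles in the collar, which give planar cobordisms

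$$s:D_0\sqcup A^\dagger T\to D[T],\qquad s':D[T]\to D_0\sqcup A^\dagger T.$$

The diagram A†A consists of n circles. Let ι be their births and ι′ their deaths. For T = A, the saddles cancel the births and the deaths, so sι and ι′s′ are isotopic to products.

By Proposition 3(b), s and s′ commute with every movie M supported in the disc. Using Proposition 3(a), we obtain

$$\varphi(M)\doteq\varphi(s)\,\varphi(D_0\sqcup A^\dagger M)\,\varphi(\iota)\qquad\text{for }M:A\to T, \tag{7}$$

$$\varphi(M)\doteq\varphi(\iota')\,\varphi(D_0\sqcup A^\dagger M)\,\varphi(s')\qquad\text{for }M:T\to A. \tag{8}$$

The same formulas hold for Khovanov's maps, by their locality [BN].

**Lemma 7.** Let M and M′ be isotopic tangle movies, both from A to T or both from T to A. If A†T is a diagram of an unlink, then φ(M) ≐ φ(M′) in every ambient diagram.

*Proof.* Lemma 6 gives φ(A†M) ≐ φ(A†M′). By Proposition 5,

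$$\varphi(D_0\sqcup A^\dagger M)\doteq\mu\,\big(1\otimes\varphi(A^\dagger M)\big)\,\mu^{-1},$$

and likewise for M′. Substitute this into (7) or (8). ∎

A *Reidemeister movie* consists of Reidemeister moves and planar isotopies. Call a tangle *braid-like* if it is isotopic rel boundary to a braid, for some division of its endpoints into two consecutive groups.

**Lemma 8.** Let M: T → T′ be a Reidemeister movie in a disc, with T braid-like or a crossingless matching. In every ambient diagram:

(a) φ(M) depends, up to ≐, only on T and T′;

(b) φ(M) commutes, up to ≐, with all elementary moves supported away from the disc;

(c) φ̄(M) ≐ K(M), and φ(M) is a homotopy equivalence.

*Proof.* **Step 1: T is a crossingless matching A.** Put E = A†T′, which is a diagram of an unlink. Let N: ∅ → E be the movie consisting of ι followed by A†M, and put z = φ(N)(1). By (7) and Proposition 5,

$$\varphi(M)\doteq\varphi(s)\circ\mu(-\otimes z). \tag{9}$$

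The class of z′ = K(N)(1) generates the top quantum degree of H(K(E)), which is infinite cyclic. The cycle z has the same bidegree as z′.

Both x and y lower q. By Lemma 6, H(𝒞(E)) is therefore infinite cyclic in this bidegree, and reduction modulo x is an isomorphism there.

At x = y = 1, the class of z is the image of ±v₊⊗⋯⊗v₊ under the isomorphism induced by an isotopy. Hence it is primitive. It follows that [z] generates this infinite cyclic group, so it is determined by E up to sign. With (9), this proves (a).

Both factors in (9) commute with distant moves, by Propositions 3(b) and 5. This proves (b).

Modulo x, Lemma 4 and Proposition 5 turn (9) into

$$\bar\varphi(M)\doteq K(s)\circ(-\otimes\eta\bar z).$$

The class [ηz̄] is a generator, so it equals ±[z′]. The Khovanov version of (7) now gives φ̄(M) ≐ K(M). Since K(M) is a homotopy equivalence, (∗∗) completes the proof of (c).

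**Step 2: T is braid-like.** Choose a braid β such that βT is isotopic to a crossingless matching A, and choose a Reidemeister movie U: A → βT. Let V be a sequence of second Reidemeister moves that creates β⁻¹β in a collar of the disc.

Step 1 applies to each move of V, to U, and to the composite (βM)∘U. In particular φ(V) commutes with φ(M), and both φ(V) and φ(U) are homotopy equivalences. Therefore

$$\varphi(M)\doteq\varphi(V)^{-1}\,\varphi\big((\beta M)\circ U\big)\,\varphi(U)^{-1}\,\varphi(V).$$

The same formula holds for Khovanov's maps. By Step 1, the factor φ((βM)∘U) depends only on βT′, and every factor satisfies (b) and (c). This proves all three assertions. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** The complex and the maps were constructed in §3.

The tangles in the three Reidemeister moves are braid-like. So part 2 follows from Lemmas 4 and 8(c), by composition.

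For part 1 we use the Carter–Saito theorem [CS], in the form and numbering of [BN, §8], which includes tangles. Movies of isotopic cobordisms are related by deformations through planar isotopies, interchanges of distant elementary moves, and the moves MM1–MM15 with their variants. We check each kind of relation.

*Deformations.* The maps are natural under transport. They are independent of the choices made in their construction, by Proposition 3(a) and Lemma 8(a). Transports along homotopic planar isotopies differ by a path of auxiliary data, and hence by a continuation map.

*Distant moves.* If one of the two moves is a Morse move, apply Proposition 3(b). Otherwise apply Lemma 8(b).

*MM1–MM10.* Each compares two Reidemeister movies, one possibly constant, with the same initial and final frames. The initial tangle is isotopic to a braid on at most four strands. So Lemma 8(a) applies.

*MM11–MM15.* Each compares two isotopic movies between a crossingless matching A and a tangle T, read in either direction. The tangles are as follows.

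| Move | A | T |
|---|---|---|
| MM11 | one arc | one arc |
| MM12 | empty | a circle with one kink |
| MM13 | two arcs | two arcs crossing once |
| MM14 | one arc | an arc passing over or under a circle |
| MM15 | three arcs | one arc passing over or under two others |

In each case A†T has at most two crossings. If there are two, they lie on a common overpass or underpass. So A†T is a diagram of an unlink, and Lemma 7 applies. ∎

**Proof of Corollary B.** Setting x = y = 1 turns a homogeneous homotopy into one of order at least (a−1,b). This proves part 1.

The leading term for the h-filtration is the specialization x = 0, y = 1. The leading term for the q-filtration is the specialization x = y = 0. So part 2 follows from Theorem A(2).

By its definition in [ISST1, §2.3], φ^♯ is φ^KM of another movie presenting an isotopic cobordism. Thus part 3 follows from part 1. ∎

**Proof of Corollary C.** For part 1, work over the given field F. Gaussian elimination replaces 𝒞(D)⊗F by a complex on H(K(D);F)⊗F[x,y]. By the dimension hypothesis, its differential vanishes at x = y = 1. By (∗), it vanishes identically.

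A self-concordance therefore acts by a homogeneous matrix of bidegree (0,0). The coefficients of its characteristic polynomial are homogeneous of degree zero, hence constant. Evaluating at (x,y) = (0,0) and at (1,1) proves part 1.

For part 2, straighten the concordance along an arc joining the base points, and compose it with its reverse. It suffices to bound the rank for the resulting self-concordance of T. Mirroring and reversing transposes Khovanov's map, so we may assume that the mirror T\* is a positive torus knot.

Daemi and Scaduto proved that every self-concordance of T\* induces an isomorphism on I^♮ [DS, Theorem 9 and its proof; Theorem 4.45]. A filtered automorphism of a finite-dimensional vector space is an isomorphism on the associated graded space. So the map on E_∞ is an isomorphism.

By the reduced case of Corollary B(2), this map is a subquotient of Khovanov's map. The latter therefore has rank at least dim I^♮(T\*;ℚ). This dimension is at least ‖Δ_T‖ [KM1, Proposition 1.4 and the proof of Corollary 1.5].

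For T(3,n), the reduced rational Khovanov homology has dimension exactly ‖Δ_T‖. See [Wu, proof of Lemma 5.2], which uses a computation of Schütz. Hence the map is injective. ∎
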